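\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\slt}{\mathrm{SL}_2}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniform remainder estimates for class number sums of
indefinite binary quadratic forms in arithmetic progressions}
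\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sum of the class numbers of the positive discriminants
$D\equiv\delta\bmod n$ whose fundamental units are less than $x$.
Hashimoto proved an asymptotic formula for this sum with remainder
$O_n(x^{5/3+\ve})$. We lower the exponent to $18/13$, uniformly in the modulus.
The exponent becomes $29/21$ given the zero-free half-plane $\Re s>7/8$, and $4/3$
given the Riemann hypothesis, for quadratic Dirichlet $L$-functions.
We also obtain an asymptotic formula for square free moduli up to $x^{1-\ve}$, which is the
optimal range, and we reduce the exponent $25/13$ for fundamental discriminants to
less than $8/5$. The main tool is an estimate for sums of Kloosterman sums which
allows us to count traces in a residue class with no loss in the modulus.
\end{abstract}

\section{Introduction}

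Let $\D$ be the set of positive non-square integers $D\equiv0,1\bmod 4$. For $D\in\D$,
write $h(D)$ and $\epsilon(D)$ for the class number and the fundamental unit, both in the
narrow sense. The mean value formula of Gauss and Siegel \cite{Si} concerns the
product $h(D)\log\epsilon(D)$. Sarnak \cite{Sa} separated the two factors by ordering the
discriminants by their units. He deduced from the prime geodesic theorem that
\begin{align}\label{sarnak}
\sum_{D\in\D,\ \epsilon(D)<x}h(D)=\li(x^2)+O(x^{c+\ve})
\end{align}
with $c=3/2$. The later values of $c$ include $35/24$ (Iwaniec \cite{Iw1}), $7/5$
(Luo and Sarnak \cite{LS}), $25/18$ (Soundararajan and Young \cite{SY}),
$1.3871\cdots$ (Acosta Reche \cite{AR2}) and $18/13=1.3846\cdots$ (Kaneko \cite{Ka}).

For $1/2\le\sigma<1$, let $\ZF(\sigma)$ be the statement that $L(s,\chi)\neq0$ in
$\Re s>\sigma$ for every primitive quadratic character $\chi$. It implies \eqref{sarnak}
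with $c=1+2/(7-2\sigma)$ (\cite{AR2}, \cite{Ka}). The statement $\ZF(7/8)$ is contained in the
main theorem of the recent preprint \cite{OA}, and a proof of the Riemann hypothesis for Dirichlet
$L$-functions, hence of $\ZF(1/2)$, has been announced \cite{Al}.
We have not checked these two works, so we keep $\ZF(\sigma)$ as an explicit
assumption wherever it is used.

For a condition $\cC$ on $D$, let $\pi(x;\cC)$ be the part of the sum \eqref{sarnak} over
those $D$ which satisfy $\cC$, and put
\begin{align*}
\eta(\cC):=\lim_{x\to\infty}\frac{\pi(x;\cC)}{\li(x^2)},\qquad
R(x;\cC):=\pi(x;\cC)-\eta(\cC)\li(x^2).
\end{align*}
Arithmetic progressions were first treated by Raulf \cite{Ra}. Hashimoto \cite{Ha}
found simpler expressions for $\eta$ and proved that
\begin{align}\label{hashimoto}
\begin{split}
R(x;D\equiv\delta\bmod n)&\ll_{n,\ve}x^{5/3+\ve},\\
R(x;D\text{ fundamental},\ D\equiv\delta\bmod n)&\ll_{n,\ve}x^{25/13+\ve}.
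\end{split}
\end{align}
To our knowledge these estimates have not been improved for general $\delta$ and $n$. The
Chebotarev-type theorems of \cite{AR1}, \cite{AR2} apply to a fixed congruence quotient of
$\slt(\bZ)$, with constants depending on the level. However, the residue of $D=(t^2-4)/u^2$
depends on that of $u$, so that all the levels $nu$ occur even when $n$ is fixed.

Our main result, Theorem \ref{thm1}, shows that
\begin{align*}
R(x;D\equiv\delta\bmod n)\ll_\ve(nx)^{\ve}\times
\begin{cases}x^{18/13}&\text{unconditionally},\\
x^{29/21}&\text{under }\ZF(7/8),\\
x^{4/3}&\text{under }\ZF(1/2).\end{cases}
\end{align*}
It gives smaller bounds when $n$ is large, and these lead to an asymptotic formula for square free
$n\le x^{1-\ve}$ (Corollary \ref{range}). In Theorem \ref{thm2}, the exponent
$25/13=1.923\cdots$ of \eqref{hashimoto} is replaced unconditionally by
$187/117=1.598\cdots$. Thus every progression now has the best of the exponents quoted above for
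the full sum. For $n=1$ we recover those exponents but do not improve them. The expected
bound $x^{1+\ve}$, which contains the conjectural form of the prime geodesic theorem, is not
proved here.

The proof has three steps. (i) We estimate sums of Kloosterman sums twisted by
$\cos(2\pi ak\bar q/N)$. (ii) We deduce an asymptotic formula for the traces $t\equiv\pm a\bmod m$
whose remainder does not grow with $m$ (Theorem \ref{traces}). (iii) We express the condition on $D$
by progressions of traces, with coefficients whose absolute values have sum $O((nx)^\ve)$.

The new point is step (i). Expanding the twist into Dirichlet characters and estimating each term
would lose a factor $N^{1/2}$, which step (iii) cannot afford. Instead we absorb the whole twist into
one linear combination of Fourier coefficients at many cusps, and compute its mean square.
The framework of step (ii) is due to Bykovskii \cite{By} and to \cite{SY}. It was applied to traces in
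progressions of prime modulus by Chatzakos, Harcos and Kaneko \cite{CHK}, whose remainder
corresponds to $c=5/3$. Proposition \ref{kloos} plays the role of the spectral estimate of
\cite{LS} (see also \cite{Iw1}, \cite{BF}). The weighting of exceptional eigenvalues follows
Deshouillers and Iwaniec \cite{DI}, and the use of high moments in Lemma \ref{char} is
as in \cite{Ka}.

We write $e(z)=e^{2\pi iz}$ and $\bZ_N=\bZ/N\bZ$. A bar on a residue denotes its inverse, $\tau$ is the
divisor function, and $S(m,n;q)$ is the Kloosterman sum, for which we have Weil's bound
$|S(m,n;q)|\le\tau(q)(m,n,q)^{1/2}q^{1/2}$. The notation $A\prec B$ means that $A\ll_\ve P^\ve B$ for
every $\ve>0$, where $P$ is specified in each section. The value of $\ve$ may change from line to line.

\section{Sums of Kloosterman sums}

In this section $N,\ell\ge1$ are coprime integers, $a\in\bZ$, $K\ge1$, and $(\alpha_k)$ is a sequence
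with $|\alpha_k|\le1$, supported on the integers $1\le k\le K$ prime to $N$. No implied constant
depends on these data. In the symbol $\prec$, $P$ is the product of $2NK$ and of the parameters
$X,Y$ when they occur.

\subsection{Kuznetsov's formula}

Let $\Gamma:=\{\gamma\in\Gamma_0(\ell)\mid\gamma\equiv\pm I\bmod N\}$, which is normal in
$\Gamma_0(\ell)$. Every $\gamma\in\slt(\bZ_N)$ lifts to $\Gamma_0(\ell)$ and then gives a cusp
$\gamma\infty$ of $\Gamma$ with scaling matrix $\gamma\,\mathrm{diag}(N^{1/2},N^{-1/2})$.
We write $\int d\varpi$ for the sum over an orthonormal basis of Maass cusp forms together with the
integrals over the Eisenstein series. Let $1/4+r_\varpi^2$ be the eigenvalue of $\varpi$, and
$\rho_\varpi(\gamma,n)$ its $n$-th Fourier coefficient for the above scaling matrix, normalized
as in \cite[Theorem 9.3]{Iw2}. By Kim and Sarnak \cite{KS}, either $r_\varpi$ is real, or
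$r_\varpi=i\theta_\varpi$ with $0<\theta_\varpi\le7/64<1/8$. In the latter case $\varpi$ is called
exceptional.

For $\gamma=(\gamma_{ij})\in\slt(\bZ_N)$ and $C\ge1$, put $S_\gamma(n_1,n_2;C):=0$ if
$C\not\equiv\gamma_{21}\bmod N$, and otherwise
\begin{align*}
S_\gamma(n_1,n_2;C):=
\sum_{\substack{A,A'\bmod NC\\ A\equiv\gamma_{11},\ A'\equiv\gamma_{22}\bmod N\\
AA'\equiv1+\gamma_{12}C\bmod NC}}e\Big(\frac{n_1A+n_2A'}{NC}\Big).
\end{align*}
The sum runs over the matrices $\sm{A}{*}{C}{A'}\equiv\gamma\bmod N$ in $\slt(\bZ)$, up to
translations by $N\bZ$ on both sides. Kuznetsov's formula for a pair of cusps
(\cite[Theorem 9.3]{Iw2}, with the Kloosterman sums indexed as in \cite{DI}) therefore reads as follows.

\begin{lem}\label{kuz}
Let $\Theta(r)$ be even, holomorphic and $O((1+|r|)^{-3})$ in $|\Im r|\le 2/3$, and put
\begin{align*}
G(\xi):=\int_{\bR}r\tanh(\pi r)\Theta(r)\cos(2r\xi)\,dr,\qquad
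\Theta^+(y):=2i\int_{\bR}J_{2ir}(y)\frac{r\Theta(r)}{\cosh\pi r}\,dr.
\end{align*}
Then, for $n_1,n_2\ge1$,
\begin{align*}
&\int\Theta(r_\varpi)\overline{\rho_\varpi(\gamma_1,n_1)}\rho_\varpi(\gamma_2,n_2)\,d\varpi\\
&\qquad=\frac{\delta_0}{\pi}G(0)+\sum_{\gamma\in\{\pm\gamma_1^{-1}\gamma_2\}}\
\sum_{C\ge1,\ \ell\mid C}\frac{S_\gamma(n_1,n_2;C)}{NC}\,
\Theta^+\Big(\frac{4\pi\sqrt{n_1n_2}}{NC}\Big).
\end{align*}
Here $|\delta_0|=1$ if $n_1=n_2$ and $\gamma_1^{-1}\gamma_2=\pm\sm1*01$ in $\slt(\bZ_N)$, and
$\delta_0=0$ otherwise.
\end{lem}

The Mehler--Sonine formula
$J_{2ir}(y)-J_{-2ir}(y)=-\frac{4i}{\pi}\sinh(\pi r)\int_0^\infty\cos(y\cosh\xi)\cos(2r\xi)d\xi$
gives
\begin{align}\label{mehler}
\Theta^+(y)=\frac4\pi\int_0^\infty G(\xi)\cos(y\cosh\xi)\,d\xi.
\end{align}

We always factor $C=C_1C_2$ with $C_1\mid N^\infty$ and $(C_2,N)=1$. By the Chinese remainder theorem,
$S_\gamma$ is the product of an ordinary Kloosterman sum modulo $C_2$ and a sum modulo $NC_1$. In the latter
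there are at most $C_1$ choices of $A'$, and each determines $A$ because $(A',C_1)=1$. Hence
\begin{align}\label{weil}
|S_\gamma(n_1,n_2;C)|\le C_1\tau(C_2)(n_1,C_2)^{1/2}C_2^{1/2}.
\end{align}

\subsection{Two linear forms}

Put $W(c):=\cos(2\pi ac/N)$, and let $\iota\in\{1,2\}$ be the order of $-1$ in $\bZ_N^*$. Using the
elements $d_k:=\sm{k}{0}{0}{\bar k}$, $n_b:=\sm1b01$ and $w_c:=\sm{0}{-c}{\bar c}{0}$ of $\slt(\bZ_N)$, define
\begin{align*}
U_\varpi:=\sum_k\overline{\alpha_k}\,\rho_\varpi(d_k,k^2),\qquad
V_\varpi:=\frac1{\iota N}\sum_{c\in\bZ_N^*}\sum_{b\in\bZ_N}W(c)\,e\Big(-\frac bN\Big)\rho_\varpi(n_bw_c,1).
\end{align*}
Note that $W$ is even and $-w_c=w_{-c}$. Thus, whenever Lemma \ref{kuz} is applied to $V_\varpi$, the sum
over the signs simply produces a factor $\iota$.

\begin{lem}\label{meansq}
For $R,Y\ge1$ we have
\begin{align}
\int_{-R\le r_\varpi\le R}|U_\varpi|^2d\varpi&\prec K\Big(R^2+\frac{K^2}{N^2}\Big),&
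\int_{-R\le r_\varpi\le R}|V_\varpi|^2d\varpi&\prec R^2,\label{reg}\\
\sum_{\varpi\text{ exc.}}Y^{2\theta_\varpi}|U_\varpi|^2&\prec K\Big(1+\frac{Y^{1/2}K^2}{N^2}\Big),&
\sum_{\varpi\text{ exc.}}Y^{2\theta_\varpi}|V_\varpi|^2&\prec1+\frac{Y^{1/2}}{N}.\label{exc}
\end{align}
\end{lem}

\begin{proof}
We take $\Theta(r)=e^{-r^2/R^2}$ and $Y=1$ for \eqref{reg}, and $\Theta(r)=e^{-r^2}\cos^2(r\log Y)$ and $R=1$
for \eqref{exc}. Both functions are non-negative on the spectrum. The first is $\gg1$ on $[-R,R]$, and the
second is $\gg Y^{2\theta}$ at $r=i\theta$. Put $s=1/2+\ve<3/4$. We claim that in both cases
\begin{align}\label{transform}
G(0)\ll R^2,\qquad \Theta^+(y)\ll(Yy)^s.
\end{align}
The first bound is clear. Fourier inversion at $r=0$ gives $\int_0^\infty G(\xi)d\xi=0$. We may therefore
subtract $\cos y$ from the cosine in \eqref{mehler}, which gives
\begin{align*}
\Theta^+(y)\ll y^s\int_0^\infty|G(\xi)|(\cosh\xi-1)^s\,d\xi.
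\end{align*}
For the first $\Theta$, write $e^{2ir\xi}$ for $\cos(2r\xi)$ in $G$, move the contour to $\Im r=3/8$ and
integrate by parts twice. This shows that $G(\xi)\ll\xi^{-2}e^{-3\xi/4}$ for $\xi>0$, uniformly in $R$.
For the second $\Theta$, the function $G$ is a combination of the translates by $0$ and $\pm\log Y$ of a fixed
function which is $O(e^{-3|\xi|/4})$. This proves \eqref{transform}.

\medskip\noindent{\bf The case of $U$.}
Expand $\int\Theta|U|^2$ by Lemma \ref{kuz}. The terms with $\delta_0\ne0$ have $k_1=k_2$ and give
$O(KR^2)$. Since $d_{k_1}^{-1}d_{k_2}$ is diagonal, only multiples $C$ of $N$ occur. By \eqref{weil} and
\eqref{transform}, they contribute
\begin{align*}
\ll\sum_{k_1,k_2\le K}\frac{(Yk_1k_2)^s}{N^{1+s}}\sum_{N\mid C_1\mid N^\infty}\frac1{C_1^{s}}
\sum_{C_2}\frac{\tau(C_2)(k_1^2,C_2)^{1/2}}{C_2^{1/2+s}}\prec\frac{Y^{1/2}K^3}{N^2}.
\end{align*}

\noindent{\bf The case of $V$.}
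For $z\in\bZ_N^*$ and $\beta\in\bZ_N$ we have
\begin{align*}
(n_bw_c)^{-1}n_{b+\beta}w_{zc}=\begin{pmatrix}\bar z&0\\-\beta\bar z\bar c^2&z\end{pmatrix}.
\end{align*}
In the expansion of $\int\Theta|V|^2$, the terms with $\delta_0\neq0$ thus have $\beta=0$ and $z=\pm1$.
They give $O(R^2)$. For a given $C$, the Kloosterman sum vanishes unless $-\beta\equiv Czc^2\bmod N$, and
in that case the matrix is $\gamma(z):=\sm{\bar z}{0}{C}{z}$, which is independent of $b$ and $c$. The
coefficient of $(NC)^{-1}\Theta^+(4\pi/NC)$ is therefore
\begin{align}\label{coef}
\frac1{\iota N}\sum_{z\in\bZ_N^*}S_{\gamma(z)}(1,1;C)\sum_{c\in\bZ_N^*}W(c)W(zc)\,e\Big(\frac{Czc^2}N\Big).
\end{align}
The product $W(c)W(zc)$ is the average of four additive characters of $c$. We remove the condition
$(c,N)=1$ by M\"obius inversion and use the Gauss sum bound
$|\sum_{c\bmod M}e((Ac^2+Bc)/M)|\le(2M(A,M))^{1/2}$. The inner sum is then at most
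\begin{align*}
\sum_{d\mid N}\Big(\frac{2N}d\Big(Czd,\frac Nd\Big)\Big)^{1/2}\le\tau(N)(2NC_1)^{1/2}.
\end{align*}
By \eqref{weil}, the expression \eqref{coef} is $\prec N^{1/2}C_1^{3/2}\tau(C_2)C_2^{1/2}$. Hence the sum over $C$ is
\begin{align*}
\prec\frac{Y^s}{N^{1/2+s}}\sum_{C_1\mid N^\infty}C_1^{1/2-s}\sum_{C_2}\frac{\tau(C_2)}{C_2^{1/2+s}}
\prec\frac{Y^{1/2}}N.
\end{align*}
All four estimates now follow by positivity.
\end{proof}

\begin{prop}\label{kloos}
Let $1\le H\le X$, $T:=X/H$ and $\phi(y):=\Omega(Hy)e^{\pm iXy}$, where $\Omega$ is smooth, supported in
$[1,30]$, and satisfies $|\Omega^{(j)}|\le1$ for $0\le j\le10$. Then the sum
\begin{align*}
\cK:=\sum_k\alpha_k\sum_{\substack{q\ge1,\ \ell\mid q\\(q,N)=1}}\frac{S(k^2\bar N^2,1;q)}{Nq}\,
W(k\bar q)\,\phi\Big(\frac{4\pi k}{Nq}\Big)
\end{align*}
satisfies
\begin{align*}
\cK\prec\Big(1+\frac K{NT}\Big)\Big(TK^{1/2}+\frac KN(XN)^{1/4}\Big).
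\end{align*}
\end{prop}

\begin{proof}
We first construct a test function. Let $\Phi(v):=\frac2\pi\int_0^\infty\phi(y)\sin(vy)\,dy/y$. This is an
odd Schwartz function, and $\phi(y)=\int_0^\infty\Phi'(v)\cos(vy)dv$ for $y>0$. Integration by parts gives
\begin{align*}
\Phi^{(j)}(v)\ll H^{-j}(1+|v-X|/H)^{-10}\qquad(v\ge0,\ 0\le j\le3).
\end{align*}
Fix a smooth function $\lambda$ which is $0$ for $v\le2$ and $1$ for $v\ge3$. Split $\phi=\phi_0+\phi_1$
according to $\Phi=(1-\lambda)\Phi+\lambda\Phi$. The function $((1-\lambda)\Phi)'$ is bounded, vanishes for
$v\geq3$ and has integral $0$ over $[0,3]$. Hence $\phi_0(y)\ll\min(1,y^2)$, and by Weil's bound $\phi_0$
contributes $\prec(K/N)^{3/2}$ to $\cK$, which is admissible.

Put
\begin{align*}
\Psi(\xi):=(\lambda\Phi)(\cosh\xi),\qquad
\Theta(r):=\coth(\pi r)\int_0^\infty\Psi(\xi)\sin(2r\xi)\,d\xi.
\end{align*}
The function $\Psi$ vanishes near $0$, and all its derivatives decay faster than any exponential. So
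Lemma \ref{kuz} applies to $\Theta$. Since
$r\tanh(\pi r)\Theta(r)=\frac12\int_0^\infty\Psi'(\xi)\cos(2r\xi)d\xi$, we have $G=\frac\pi4\Psi'$ on
$[0,\infty)$. Thus $G(0)=0$, and $\Theta^+=\phi_1$ by \eqref{mehler}. With $v=\cosh\xi$ we have
$\Psi^{(j)}(\xi)\ll T^j(1+|v-X|/H)^{-7}$ for $j\le3$. Moreover
\begin{align*}
\int_2^\infty\Big(1+\frac{|v-X|}H\Big)^{-7}v^{2\theta}\log v\,\frac{dv}v\prec\frac{X^{2\theta}}T
\qquad(0\le\theta\le1/8).
\end{align*}
Estimating $\Theta$ directly, and after three integrations by parts when $|r|>T$, we get
\begin{align}\label{theta}
\Theta(r)\prec T^{-1}(1+|r|/T)^{-3}\quad(r\in\bR),\qquad
\Theta(i\theta)\prec T^{-1}X^{2\theta}\quad(0<\theta\le1/8).
\end{align}

Next, consider
\begin{align*}
\gamma=d_k^{-1}n_bw_c=\begin{pmatrix}b\bar k\bar c&-\bar kc\\k\bar c&0\end{pmatrix}.
\end{align*}
The sum $S_\gamma(k^2,1;C)$ vanishes unless $(C,N)=1$ and $c\equiv k\bar C\bmod N$. In that case
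$(k^2A+A')\bar C\equiv b\bmod N$ in each of its terms, so that it equals $e(b/N)S(k^2\bar N^2,1;C)$.
By Lemma \ref{kuz}, the contribution of $\phi_1$ to $\cK$ is therefore exactly
\begin{align*}
\int\Theta(r_\varpi)\overline{U_\varpi}V_\varpi\,d\varpi.
\end{align*}

For real $r_\varpi$ we use \eqref{theta}, Cauchy's inequality and \eqref{reg} with $R=T,2T,4T,\dots$. This part is
$\prec K^{1/2}(T+K/N)$. For the exceptional forms, put $Y_1:=(1+N/K)^4$ and $Y_2:=N^2$. Then
\begin{align*}
X^{2\theta_\varpi}\le(Y_1Y_2)^{\theta_\varpi}\Big(1+\frac{X^2}{Y_1Y_2}\Big)^{1/8}.
\end{align*}
We apply Cauchy's inequality and \eqref{exc}, with $Y_1$ for $U$ and $Y_2$ for $V$. The exceptional part is
\begin{align*}
&\prec\frac{K^{1/2}}T\Big(1+\frac KN\Big)\bigg(1+\Big(\frac XN\Big)^{1/4}\Big(1+\frac NK\Big)^{-1/2}\bigg)\\
&=\frac{K^{1/2}}T\Big(1+\frac KN\Big)+\frac1T\Big(1+\frac KN\Big)^{1/2}\frac KN(XN)^{1/4}.
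\end{align*}
Both parts are within the stated bound.
\end{proof}

\section{Binary quadratic forms and traces}

In this section $x\ge3$, and $P=x$ in the symbol $\prec$. For an interval $I$, we denote by $|I|$ the number of
integers in $I$.

\subsection{Zagier's series}

Let $\chi_D$ be the Kronecker symbol of $D\in\D$. For $\Delta=df^2\in\D$ with $d$ fundamental, put
\begin{align}\label{zagier}
\cL(s,\Delta):=\sum_{v\mid f}v^{1-2s}L(s,\chi_{\Delta/v^2})
=L(s,\chi_d)\sum_{cv\mid f}\mu(c)\chi_d(c)c^{-s}v^{1-2s}.
\end{align}
For an integer $|t|\ge3$ we write $t^2-4=d_tf_t^2$ in this way, and set
\begin{align*}
F(t):=\cL(1,t^2-4)\ll|t|^\ve.
\end{align*}
A given $d$ equals $d_t$ for only $O(\log x)$ values of $|t|\le x^2$, because $(|t|+f_t\sqrt d)/2$ is a power of
$\epsilon(d)$. For any $t\in\bZ$, put
\begin{align*}
\varrho_q(t):=\#\{y\bmod q\mid y^2-ty+1\equiv0\bmod q\},\qquad
\nu_q(t):=\sum_{c\mid q}\mu(c)\varrho_{q/c}(t).
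\end{align*}
These are multiplicative in $q$, and even and $q$-periodic in $t$. We use two known properties
(\cite[Proposition 3]{Za}, \cite[Section 2]{SY}). First, $(\Delta/\pi)^{s/2}\Gamma(s/2)\cL(s,\Delta)$ is entire and
invariant under $s\mapsto1-s$. Second,
\begin{align}\label{series}
\cL(s,t^2-4)=\zeta(2s)\sum_{q\ge1}\nu_q(t)q^{-s}\qquad(|t|\ge3,\ \Re s>1).
\end{align}

\begin{fact}\label{roots}
The solutions of $z^2\equiv b\bmod M$ form $O(M^\ve)$ residue classes modulo $M/c$, for some $c$ with $c^2\mid M$.
\end{fact}

Indeed, let $M=p^j$. If $p^j\mid b$, the solutions form one class modulo $p^{\lceil j/2\rceil}$. Otherwise
solutions exist only if $p^{2i}\,\|\,b$ for some $i$, and they form at most four classes modulo $p^{j-i}$.

\begin{lem}\label{nu}
The following hold, with constants independent of $t$, $a$ and $m$.
\begin{enumerate}
\item $\sum_{t\bmod q}\nu_q(t)e(kt/q)=S(k^2,1;q)$, and $\sum_{t\bmod q}|\nu_q(t)|\le q\tau(q)$.
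\item $\nu_q(t)\ll q^{1/2+\ve}$, and $\sum_{q\le Q}|\nu_q(t)|/q\ll Q^\ve$.
\item Let $M_q(a,m)$ be the mean value on $\bZ$ of $\one_{a+m\bZ}\,\nu_q$. Write $q=q_1q_2$ with $q_1\mid m^\infty$
and $(q_2,m)=1$. Then $M_q(a,m)=\nu_{q_1}(a)\mu(q_2)/(mq_2)$ if $q_1\mid m$, and $M_q(a,m)=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $\sum_{t\bmod q}\varrho_q(t)e(kt/q)=S(k,k;q)$. So the first sum equals
$\sum_{c\mid(k,q)}\mu(c)cS(k/c,k/c;q/c)$. This is $S(k^2,1;q)$ by Selberg's identity
$S(k,k;q)=\sum_{c\mid(k,q)}cS(k^2/c^2,1;q/c)$. The inequality holds because each $\varrho_{q/c}$ has mean value
at most $1$.

2. Let $c(q)$ be the largest integer whose square divides $q$. Completing the square and using
Fact \ref{roots}, we get $\nu_q(t)\ll q^\ve c(q)$. Both bounds follow.

3. For $i\ge2$ and $p\mid k$ we have $S(k^2,1;p^i)=0$. By part 1, $\nu_{p^i}$ then has mean $0$ on every class
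modulo $p^{i-1}$. Also $\nu_{q_2}$ has mean $S(0,1;q_2)/q_2=\mu(q_2)/q_2$. The claim follows from the Chinese
remainder theorem.
\end{proof}

In particular, we have
\begin{align}
\fm(a,m)&:=\zeta(2)\sum_{q\geq1}\frac{M_q(a,m)}q
=\frac1m\prod_{p\mid m}\frac1{1-p^{-2}}\sum_{q\mid m}\frac{\nu_q(a)}q\ll m^{-1+\ve},\label{density}\\
&\sum_{Q/2\le q\le2Q}\frac{|M_q(a,m)|}q\ll m^{-1+\ve}\frac{\min(m,Q)^{1/2}}{Q}.\label{meanpart}
\end{align}

By a \emph{weight} we mean a smooth function $\omega$ supported in $[1/2,2]$ with $\omega^{(j)}\ll_j1$ for all $j$.

\begin{lem}\label{char}
Let $m\le x^4$, $1/2\le Q\le x^2$ and $1\le Y\le x^2$. For a weight $\omega$, put
\begin{align*}
A(t):=\sum_{(q,m)=1}\frac{\nu_q(t)}q\,\omega\Big(\frac qQ\Big).
\end{align*}
Let $\cT$ be a set of integers with $3\le|t|\le x^2$ and $d_t\le Y^2$. Then, for each fixed integer $j\ge1$,
\begin{align}\label{moment}
\sum_{t\in\cT}|A(t)|\prec(\#\cT)^{1-1/(2j)}\big(1+Y^{1/j}Q^{-1/2}\big).
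\end{align}
Under $\ZF(\sigma)$ we also have $A(t)\prec Q^{\sigma-1}$ for each $t\in\cT$.
\end{lem}

\begin{proof}
By \eqref{zagier} and \eqref{series},
\begin{align*}
\sum_{(q,m)=1}\nu_q(t)q^{-s}=L(s,\chi_{d_t})\sum_{c\geq1}b_t(c)c^{-s}\qquad\text{with}\qquad
\sum_{c\geq1}|b_t(c)|c^{-1/2-\ve}\prec1.
\end{align*}
It is standard that $\ZF(\sigma)$ implies $L(s,\chi_d)\ll(d|s|)^\ve$ for $\Re s\ge\sigma+\ve$ (see \cite[Lemma 1]{By}).
The last assertion then follows by Mellin inversion.

To prove \eqref{moment}, write $q=ck$, split the values of $Q/c$ into dyadic ranges $[L,2L)$, and apply Mellin
inversion to $\omega$. This gives
\begin{align*}
A(t)\prec\sum_{L\le Q}\Big(\frac LQ\Big)^{1/2}\int_{\bR}
\bigg|\sum_{L/2\le k\le4L}\frac{\chi_{d_t}(k)}{k^{1+iy}}\bigg|\frac{dy}{1+y^2}.
\end{align*}
Heath-Brown's large sieve \cite[Corollary 3]{HB} states that
\begin{align*}
\sum_{\chi}\bigg|\sum_{k\le M}a_k\chi(k)\bigg|^2\ll(YM)^\ve(Y^2+M)M\max_k|a_k|^2,
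\end{align*}
where $\chi$ runs over the primitive real characters of conductor at most $Y^2$. Apply it to the $j$-th power
of the sum over $k$. The $2j$-th powers of the absolute values of that sum, added over $t\in\cT$, are then
$\prec1+Y^2L^{-j}$. H\"older's inequality gives \eqref{moment}.
\end{proof}

\subsection{Traces in arithmetic progressions}

By a \emph{combination} we mean a function on the integers $|t|\ge3$, together with an expression
\begin{align*}
g=\sum_ic_i\one_{a_i+m_i\bZ},\qquad\|g\|:=\sum_i|c_i|<\infty.
\end{align*}
We call the $m_i$ its moduli, and define $M_q(g)$ and $\fm(g)$ by linearity. Two residue classes meet in a
residue class or not at all. Hence a product $g_1g_2$ is a combination with $\|g_1g_2\|\le\|g_1\|\|g_2\|$, and each
of its moduli is a common multiple of a modulus of $g_1$ and a modulus of $g_2$. Put
\begin{align*}
\Sigma(g)=\Sigma(g;J,Q,\omega):=\sum_{q\geq1}\frac{\omega(q/Q)}q\sum_{|t|\in J}\big(g(t)\nu_q(t)-M_q(g)\big).
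\end{align*}

\begin{lem}\label{reduce}
For a combination $g$ and an interval $I\subset[x,2x]$, we have
\begin{align*}
\sum_{|t|\in I}g(t)F(t)-2|I|\fm(g)\ll x^\ve\big(\|g\|+\sup|\Sigma(g;J,Q,\omega)|\big).
\end{align*}
The supremum is over intervals $J\subset I$, numbers $1\le Q\le x^{1+\ve}$ and weights $\omega$.
\end{lem}

\begin{proof}
Let $\Delta=t^2-4$. Integrate $(\Delta/\pi)^{s/2}\Gamma(s/2)\cL(s,\Delta)(\frac1s+\frac1{s-1})$ over $\Re s=2$,
move the line to $\Re s=-1$ and use the functional equation. We obtain
\begin{align*}
F(t)=\sum_{q\geq1}\frac{\nu_q(t)}q\,\Xi\Big(\frac q{\sqrt{t^2-4}}\Big),\qquad
\Xi(y):=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(s/2)}{\pi^{s/2}}\frac{(2s-1)\zeta(2s)}{s(s-1)}\,y^{1-s}ds.
\end{align*}
The only pole in $\Re s>0$ is at $s=1$. Hence $\Xi(y)=\zeta(2)+O(y^{1-\ve})$, and
$y^j\Xi^{(j)}(y)\ll_{j,B}(1+y)^{-B}$ for all $j,B\geq0$. By \eqref{meanpart}, for $|t|\in I$ we get
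\begin{align*}
g(t)F(t)-\fm(g)=\sum_{q\geq1}\frac{g(t)\nu_q(t)-M_q(g)}q\,\Xi\Big(\frac q{\sqrt{t^2-4}}\Big)+O(\|g\|x^{-1+\ve}).
\end{align*}
Insert a smooth dyadic partition of unity in $q$. The pieces with $Q>x^{1+\ve}$ are negligible. In the others,
we remove the dependence of $\Xi$ on $t$ by partial summation. For $y\in[x,2x]$, both $\Xi(q/\sqrt{y^2-4})$ and
$y\,\partial_y\Xi(q/\sqrt{y^2-4})$, multiplied by the dyadic cut-off, are weights in the variable $q/Q$.
This proves the lemma.
\end{proof}

From now on, $E(x,m)$ denotes any one of the functions
\begin{align}\label{E}
\begin{array}{lll}
x^{5/13},&\quad(x/m)^{1-1/(2j)}+x^{1/j}&\quad(\text{$j\ge1$ a fixed integer}),\\[4pt]
x^{2/(7-2\sigma)},&\quad1+(x/m)^{1/(3-2\sigma)}&\quad(\text{provided that $\ZF(\sigma)$ holds}).
\end{array}
\end{align}
Each is at least $1$, non-decreasing in $x$ and non-increasing in $m$. Implied constants may depend on $j$ or $\sigma$.

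\begin{thm}\label{traces}
Uniformly for all integers $a$ and $m\ge1$ and all intervals $I\subset[x,2x]$, we have
\begin{align*}
\sum_{|t|\in I,\ t\equiv a\bmod m}F(t)=2|I|\,\fm(a,m)+O\big(x^\ve E(x,m)\big).
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{reduce}, it is enough to show, for $Q\prec x$, that
\begin{align}\label{goal}
\Sigma(\one_{a+m\bZ})\prec\min\big(Q^{1/2},E(x,m)\big).
\end{align}
For $m>x$ the left side is $\prec1$ by Lemma \ref{nu} and \eqref{meanpart}. So let $m\le x$.

Denote by $\Sigma^*(a,m;Q)$ the part of $\Sigma(\one_{a+m\bZ})$ with $(q,m)=1$. Taking out the factor
$q_1\mid m^\infty$ of $q$ and putting $m':=\mathrm{lcm}(m,q_1)$, we have
\begin{align*}
\Sigma(\one_{a+m\bZ})=\sum_{\substack{q_1\mid m^\infty\\q_1\le2Q}}\
\sum_{\substack{a'\bmod m'\\a'\equiv a\bmod m}}\frac{\nu_{q_1}(a')}{q_1}\,\Sigma^*(a',m';Q/q_1).
\end{align*}
There are $\prec1$ values of $q_1$, and the $a'$ are distinct modulo $q_1$. By Lemma \ref{nu}, the absolute
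values of the coefficients have sum $\prec1$. Since $m'\ge m$, it suffices to prove the bound \eqref{goal} for
$\Sigma^*=\Sigma^*(a,m;Q)$, where now $m\le x^4$ and $1/2\le Q\prec x$.

We may take $J=(x_1,x_2)$ with $x_1,x_2\in\frac12+\bZ$ and $x_1,x_2\asymp x$. Let $\beta$ be a fixed even smooth
function supported in $[-1/4,1/4]$ with integral $1$, and put $w:=\one_{J\cup(-J)}*\beta$. Then $w$ agrees with
$\one_{J\cup(-J)}$ on $\bZ$, and
\begin{align*}
\hat w(y)=\frac{\sin2\pi x_2y-\sin2\pi x_1y}{\pi y}\,\hat\beta(y),\qquad\hat w(0)=2|J|.
\end{align*}
Apply Poisson summation modulo $mq$ to the sum over $t$. The zero frequency cancels the mean value, and
Lemma \ref{nu} gives
\begin{align}\label{poisson}
\Sigma^*=\sum_{(q,m)=1}\frac{\omega(q/Q)}{mq^2}\sum_{k\ne0}\hat w\Big(\frac k{mq}\Big)
e\Big(\frac{ak\bar q}m\Big)S(k^2\bar m^2,1;q).
\end{align}
Weil's bound now shows that $\Sigma^*\prec Q^{1/2}$.

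For $Z\ge1$, let $B(Z)$ be $Z^{1-1/(2j)}+x^{1/j}$, or $Z^{1/(3-2\sigma)}$ under $\ZF(\sigma)$. In proving that
$\Sigma^*\prec B(Z)$, we may assume $Q>B(Z)^2\ge Z$. Lemma \ref{char} then gives
\begin{align}\label{short}
\sum_{t\in\cT}|A(t)|\prec B(Z)
\end{align}
for every set $\cT$ of $\prec Z$ integers of size $\prec x$. Here the terms with $|t|\le2$ are $\prec1$ by
Lemma \ref{nu}.

\medskip\noindent{\bf The bounds depending on $m$.}
Take $Z=1+x/m$. By definition, $\Sigma^*$ is a sum of $O(Z)$ values $A(t)$, minus a mean value term of size
$O(Z/Q)=O(1)$. Hence $\Sigma^*\prec B(1+x/m)$. This settles the second column of \eqref{E}.

\medskip\noindent{\bf The bounds independent of $m$.}
Let $\kappa=5/13$ and $j=3$, or let $\kappa=2/(7-2\sigma)$ under $\ZF(\sigma)$. Take $Z:=x^{2-4\kappa}$, so that
$B(Z)\asymp x^\kappa$ in both cases. If $mZ>x$, the preceding bound already gives $\Sigma^*\prec x^\kappa$.
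We may thus assume that
\begin{align}\label{assume}
H_0:=mZ\le x,\qquad Q>B(Z)^2\ge x^{2\kappa}.
\end{align}
Fix an even smooth function $\psi$ which is $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Split $w=w^\flat+w^\sharp$,
where $w^\flat$ has Fourier transform $\hat w(y)\psi(H_0y)$, and split \eqref{poisson} accordingly into
$\Sigma^\flat+\Sigma^\sharp$.

Since $w^\sharp$ has integral $0$, we have $\Sigma^\sharp=\sum_{t\equiv a\bmod m}w^\sharp(t)A(t)$. The function $w^\sharp$
is bounded, and it decays rapidly, on the scale $H_0$, away from the four points $\pm x_1,\pm x_2$. Up to a
negligible error only $\prec Z$ values of $t$ occur, and \eqref{short} gives $\Sigma^\sharp\prec x^\kappa$.

In $\Sigma^\flat$ we combine $k$ with $-k$ and reduce the fraction $k/m$ to lowest terms. We write the reduced
fraction as $k/N$, where $N\mid m$. Then we use
\begin{align*}
\one_{(q,m)=1}=\one_{(q,N)=1}\sum_{\ell\mid(q,m),\ (\ell,N)=1}\mu(\ell),\qquad
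\psi(H_0y)=\sum_{H=H_0,2H_0,4H_0,\dots}\psi_1(Hy)\quad(y>0),
\end{align*}
where $\psi_1(y):=\psi(y)-\psi(2y)$. This expresses $\Sigma^\flat$, with bounded coefficients, through $\prec1$ sums
\begin{align}\label{piece}
\sum_{\substack{K/16\le k\le K\\(k,N)=1}}\frac Nk\sum_{\substack{\ell\mid q\\(q,N)=1}}
\frac{S(k^2\bar N^2,1;q)}{Nq}\cos\Big(\frac{2\pi ak\bar q}N\Big)\,\omega\Big(\frac qQ\Big)\,
\phi_*\Big(\frac k{Nq}\Big).
\end{align}
Here $K:=4NQ/H\ge1$ and $\phi_*(y):=\sin(2\pi x'y)\hat\beta(y)\psi_1(Hy)$ with $x'\in\{x_1,x_2\}$.

Put $X:=\max(x'/2,H)$. For $y>0$, the function $\phi_*(y/4\pi)$ is $x/X$ times a sum of at most two functions
$\Omega(Hy)e^{\pm iXy}$, where $\Omega$ is supported in $[2\pi,8\pi]$ and has bounded derivatives. To see this,
expand the sine if $H\le x'/2$, and absorb it into $\Omega$ otherwise. We separate $\omega(q/Q)$ by Mellin
inversion, using $q^{-iv}=(k/Nq)^{iv}(N/k)^{iv}$. This multiplies the derivatives of $\Omega$ by powers of $1+|v|$,
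which the decay of the Mellin transform of $\omega$ absorbs.

Proposition \ref{kloos} now applies, and $K/(NT)=4Q/X\prec1$. Therefore \eqref{piece} is
\begin{align*}
\prec\frac xX\Big(\frac{NT}{K^{1/2}}+(XN)^{1/4}\Big)
\ll x\Big(\frac N{QH}\Big)^{1/2}+(xN)^{1/4}\le\frac x{(QZ)^{1/2}}+(xm)^{1/4}.
\end{align*}
By \eqref{assume} we have $QZ\ge x^{2-2\kappa}$ and $xm\le x^{4\kappa}$. Hence $\Sigma^\flat\prec x^\kappa$, and the
proof is complete.
\end{proof}

\section{Main results}

In this section $P=nx$ in the symbol $\prec$. For a condition $\cC$ and $t\ge3$, put
\begin{align*}
F_\cC(t):=\sum_{\substack{u\mid f_t\\(t^2-4)/u^2\text{ satisfies }\cC}}\frac1u\,L(1,\chi_{(t^2-4)/u^2}).
\end{align*}

\subsection{Lemmas}

\begin{lem}\label{partial}
Let $\eta$ be a constant. Suppose that $\big|\sum_{t\in I}F_\cC(t)-\eta|I|\big|\le\mathcal E$ for all intervals
$I\subset[y,2y]$ with $3\le y\le x$. Then
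\begin{align*}
\pi(x;\cC)=\eta\,\li(x^2)+O\big(x^{1+\ve}(1+\mathcal E)\big).
\end{align*}
\end{lem}

\begin{proof}
Put $\epsilon_t:=(t+\sqrt{t^2-4})/2$. The pairs $(D,j)$ with $D\in\D$ and $j\ge1$ correspond to the pairs $(t,u)$
with $t\ge3$ and $u\mid f_t$, through $t^2-Du^2=4$ and $\epsilon(D)^j=\epsilon_t$. Dirichlet's formula
$h(D)\log\epsilon(D)=\sqrt D\,L(1,\chi_D)$ thus gives
\begin{align*}
\sum_{j\ge1}\frac{\pi(x^{1/j};\cC)}j=\sum_{3\le t<x+1/x}\frac{\sqrt{t^2-4}}{\log\epsilon_t}\,F_\cC(t).
\end{align*}
The terms with $j\ge2$ are $O(x^{1+\ve})$ by \eqref{sarnak}. If $F_\cC$ is replaced by $1$, the right side becomes
$\li(x^2)+O(x)$. The hypothesis for $I=\{3\}$ shows that $\eta\ll1+\mathcal E$. The lemma follows by partial summation.
\end{proof}

For $l\ge1$, define an even function of $|t|\geq3$ by
\begin{align*}
\vartheta_l(t):=\frac{\cL(1,(t^2-4)/l^2)}{\cL(1,t^2-4)}\quad\text{if $l\mid f_t$},\qquad
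\vartheta_l(t):=0\quad\text{otherwise}.
\end{align*}

\begin{lem}\label{local}
The functions $\one_{l\mid f_t}$ and $\vartheta_l(t)$ take values in $[0,1]$. They are combinations of norm
$O(l^\ve)$, all of whose moduli are divisible by $l^2$.
\end{lem}

\begin{proof}
We have $l\mid f_t$ if and only if $t^2-4\equiv0$ or $l^2\bmod4l^2$. The congruence $t^2\equiv4$ has at most eight
solutions modulo any prime power. So $l\mid f_t$ defines $O(l^\ve)$ classes modulo $4l^2$, and $O(1)$ classes
when $l$ is a prime power.

By \eqref{zagier},
\begin{align*}
\cL(1,df^2)=L(1,\chi_d)\prod_{p^i\|f}\Lambda_p(i,\chi_d(p)),\qquad
\Lambda_p(i,z):=1+(1-z)(p^{-1}+\dots+p^{-i}).
\end{align*}
Hence $\vartheta_l=\prod_{p^r\|l}\vartheta_{p^r}$ and $0\le\vartheta_l\le1$. For $z\in\{0,\pm1\}$, let $e_{i,z}(t)$ be the
indicator function of the conditions $p^i\,\|\,f_t$ and $\chi_{d_t}(p)=z$. Then
\begin{align*}
\vartheta_{p^r}=\one_{p^r\mid f_t}+\sum_{i\ge r}\sum_z\Big(\frac{\Lambda_p(i-r,z)}{\Lambda_p(i,z)}-1\Big)e_{i,z},
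\end{align*}
and the coefficient of $e_{i,z}$ is at most $4p^{r-i-1}$ in absolute value.

For $z=\pm1$, we have $e_{i,z}(t)=1$ exactly when $p^i\mid f_t$ and $\chi_{(t^2-4)/p^{2i}}(p)=z$. This defines $O(p)$
classes modulo $8p^{2i+1}$. Moreover
$e_{i,0}=\one_{p^i\mid f_t}-\one_{p^{i+1}\mid f_t}-e_{i,1}-e_{i,-1}$. Thus $\|e_{i,z}\|\ll p$ in all cases, and
$\|\vartheta_{p^r}\|$ is bounded by an absolute constant. Taking the product over $p\mid l$, we obtain the lemma.
\end{proof}

The next lemma is needed only for fundamental discriminants. It is a consequence of the work of Reuss \cite{Re}.

\begin{lem}\label{tail}
The number of $t\in[x,2x]$ with $f_t>x^{1/2}$ is $O(x^{7/12+\ve})$.
\end{lem}

\begin{proof}
Write $t-2=a_1b_1^2$ and $t+2=a_2b_2^2$ with $a_1,a_2$ square free. Then $2b_1b_2\ge f_t>x^{1/2}$. We cover the
solutions by $O(\log^2x)$ boxes $A_i<a_i<2A_i$, $B_i<b_i<2B_i$ with $A_1B_1^2=A_2B_2^2=z\asymp x$.

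If some $A_i\le x^{1/6}$, there are $O(A_iB_i)=O(x^{7/12})$ values of $t$ in the box. If $A_1A_2\le x^{1/2}$, there are
$O(x^{1/2}\log x)$ values, since $a_1a_2$ determines $d_t$. In the remaining boxes, write $B_1B_2=z^\alpha$, so that
$A_1A_2=z^{2-2\alpha}$. Both products are $\gg z^{1/2}$. Under these conditions, \cite[Theorem 1]{Re} bounds the
number of solutions of $a_2b_2^2-a_1b_1^2=4$ in the box by
\begin{align*}
\ll z^\ve\min\big\{(B_1B_2M)^{1/2}+B_1+B_2,\ (A_1A_2M)^{1/2}+A_1+A_2\big\},\qquad M:=z^{9\alpha(1-\alpha)/4}.
\end{align*}
For $\alpha\le2/3$ the first expression is $O(z^{7/12})$. For $\alpha>2/3$ we have $A_1,A_2\ll x^{2/3-1/6}$, and the
second expression is $O(z^{7/12})$.
\end{proof}

\subsection{Main theorem}

Let $n_*$ be the least positive integer with $n\mid n_*^2$. Then $n_*\ge n^{1/2}$, and $n_*=n$ if $n$ is square free.

\begin{thm}\label{thm1}
Let $n\ge1$ and $\delta$ be integers, and let $x\ge3$. For every $\ve>0$ and every integer $j\ge1$, we have
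\begin{align*}
R(x;D\equiv\delta\bmod n)\ll_{\ve,j}(nx)^\ve\,x\,
\min\Big\{x^{5/13},\ \Big(\frac x{n_*}\Big)^{1-1/(2j)}+x^{1/j}\Big\}.
\end{align*}
If $\ZF(\sigma)$ holds, then also
\begin{align*}
R(x;D\equiv\delta\bmod n)\ll_{\ve,\sigma}(nx)^\ve\,x\,
\min\Big\{x^{2/(7-2\sigma)},\ 1+\Big(\frac x{n_*}\Big)^{1/(3-2\sigma)}\Big\}.
\end{align*}
\end{thm}

\begin{rem}
The proof shows again that $\eta(D\equiv\delta\bmod n)$ exists, and expresses it by the series \eqref{eta}.
This is the same limit as the one evaluated in \cite{Ra} and \cite{Ha}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\cC$ be the condition $D\equiv\delta\bmod n$. M\"obius inversion of \eqref{zagier} gives
$L(1,\chi_{df^2})=\sum_{v\mid f}\mu(v)v^{-1}\cL(1,df^2/v^2)$. Hence
\begin{align}\label{expand}
F_\cC(t)=\sum_{u,v\ge1}\frac{\mu(v)}{uv}\,g_{u,v}(t)F(t),\qquad
g_{u,v}(t):=\vartheta_{uv}(t)\,\one_{t^2\equiv4+\delta u^2\bmod nu^2}.
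\end{align}
By Fact \ref{roots}, the last congruence defines $O((nu)^\ve)$ classes to a modulus whose square is divisible by $n$.
Together with Lemma \ref{local}, this shows that $g_{u,v}$ is a combination of norm $O((nuv)^\ve)$ whose moduli are
at least $\max(n_*,u^2v^2)$. By \eqref{density}, we have $\fm(g_{u,v})\ll n^\ve(uv)^{-2+\ve}$. The series
\begin{align}\label{eta}
\eta:=\sum_{u,v\ge1}\frac{\mu(v)}{uv}\,\fm(g_{u,v})
\end{align}
therefore converges, and its terms with $uv>2x$ contribute $\prec x^{-2}$.

Let $I\subset[x,2x]$ be an interval. For $t\in I$, only the terms with $uv\le2x$ occur in \eqref{expand}. Since
$g_{u,v}F$ is even, Theorem \ref{traces} gives
\begin{align*}
\sum_{t\in I}F_\cC(t)-\eta|I|\prec1+\sum_{uv\le2x}\frac{\|g_{u,v}\|}{uv}\,E(x,n_*)\prec E(x,n_*).
\end{align*}
This holds for every $x\geq3$ and each function in \eqref{E}. The theorem follows from Lemma \ref{partial}.
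\end{proof}

\begin{cor}\label{range}
For every $0<\ve<1$ there is $c>0$ with the following property. If $n\le x^{1-\ve}$ is square free and $\delta+4$ is
a square modulo $n$, then
\begin{align*}
\pi(x;D\equiv\delta\bmod n)=\big(1+O_\ve(x^{-c})\big)\,\eta(D\equiv\delta\bmod n)\,\li(x^2)
\end{align*}
for $x$ large in terms of $\ve$. The range $n\le x^{1-\ve}$ cannot be replaced by $n\le x^{1+\ve}$.
\end{cor}

\begin{proof}
There are $\gg x/n$ integers $t\in[x/2,x]$ with $t^2-4\equiv\delta\bmod n$. For each of them
$\epsilon(t^2-4)=\epsilon_t<x$, and $h(t^2-4)\ge x^{1-o(1)}$ by Siegel's theorem. Hence
$\pi(x;D\equiv\delta\bmod n)\ge x^{2-o(1)}/n$. Theorem \ref{thm1} with $j\ge2/\ve$ bounds the remainder by
$x^{2-\ve/(2j)+o(1)}/n$. This proves the formula, and shows that $\eta>0$ for all these classes.

On the other hand, there are only $x^{1+o(1)}$ discriminants with $\epsilon(D)<x$. For a prime $n\asymp x^{1+\ve}$, most
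of the $(n+1)/2$ classes in question therefore contain none of them.
\end{proof}

\subsection{For fundamental discriminants}

In \cite{Ha} the congruence is imposed on the square free part of a fundamental discriminant $D$. Such a condition
amounts to a bounded number of classes of $D$ modulo $4n$, so it is covered by the following theorem.

\begin{thm}\label{thm2}
For all integers $n\ge1$ and $\delta$, and all $x\ge3$, we have
\begin{align*}
R(x;D\text{ fundamental},\ D\equiv\delta\bmod n)\ll_\ve(nx)^\ve x^{187/117}.
\end{align*}
Under $\ZF(1/2)$, the exponent $187/117$ can be replaced by $19/12$.
\end{thm}

\begin{proof}
Let $\cC$ be the stated condition. The discriminant $(t^2-4)/u^2$ is fundamental exactly when $u=f_t$. Hence
\begin{align*}
F_\cC(t)=\sum_{u,v,b\ge1}\frac{\mu(v)\mu(b)}{uv}\,g_{u,v,b}(t)F(t),\qquad
g_{u,v,b}(t):=g_{u,v}(t)\one_{ub\mid f_t}.
\end{align*}
Here $g_{u,v,b}$ is an even combination of norm $O((nuvb)^\ve)$, whose moduli are at least $u^2\max(v,b)^2$. By
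\eqref{density}, the series
\begin{align*}
\eta:=\sum_{u,v,b\geq1}\frac{\mu(v)\mu(b)}{uv}\,\fm(g_{u,v,b})
\end{align*}
converges absolutely, and its terms with $uv>2x$ or $b>x^{1/2}$ contribute $\prec x^{-1/2}$.

Let $I\subset[x,2x]$ be an interval. In $\sum_{t\in I}F_\cC(t)$, the terms with $uv>2x$ vanish, and those with
$b>x^{1/2}$ contribute $\prec x^{7/12}$ by Lemma \ref{tail}. Now fix $u,v$ with $uv\le2x$. For $1\le B\le x^{1/2}$, put
\begin{align*}
g:=\sum_{B\le b<2B,\ b\le x^{1/2}}\mu(b)g_{u,v,b},\qquad
\mathcal E_B:=\sum_{t\in I}g(t)F(t)-|I|\fm(g).
\end{align*}
By Lemma \ref{partial}, it is enough to show that $\mathcal E_B\prec x^{70/117}$, and that $\mathcal E_B\prec x^{7/12}$
under $\ZF(1/2)$. Note that $\|g\|\prec B$, and that the moduli of $g$ are at least $B^2$. Under $\ZF(1/2)$,
Theorem \ref{traces} gives $\mathcal E_B\prec B(x/B^2)^{1/2}=x^{1/2}$ at once. It remains to prove the unconditional bound.

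\medskip\noindent{\bf The case of $B\le x^{25/117}$.}
Theorem \ref{traces} gives $\mathcal E_B\prec Bx^{5/13}\le x^{70/117}$.

\medskip\noindent{\bf The case of $B>x^{25/117}$.}
We use Lemma \ref{reduce}. By \eqref{goal}, we have $\Sigma(g)\prec BQ^{1/2}$. Put $Y:=2x/B$. For $|t|\in I$ we have
$g(t)\prec1$. Moreover $g(t)\neq0$ for only $\prec Y$ such $t$, and these satisfy $d_t\le Y^2$. We apply \eqref{moment} with
$m=1$ and $j=2$, and bound the mean value terms by \eqref{meanpart}. This gives
\begin{align*}
\Sigma(g)\prec Y^{3/4}\big(1+Y^{1/2}Q^{-1/2}\big)+YQ^{-1/2}\ll Y^{3/4}+Y^{5/4}Q^{-1/2}.
\end{align*}
Taking the smaller of the two bounds for each $Q$, we conclude that
\begin{align*}
\mathcal E_B\prec B+Y^{3/4}+B^{1/2}Y^{5/8}\ll x^{1/2}+\Big(\frac xB\Big)^{3/4}+\frac{x^{5/8}}{B^{1/8}}\ll x^{70/117}.
\end{align*}
This proves the theorem.
\end{proof}

\end{document}
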